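\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar\mu}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Uniqueness and coexistence for gradient fields\\ with a two-Gaussian potential}
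\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study gradient fields on $\Z^d$ whose potential is given by
\[
e^{-V(x)}=pe^{-qx^2/2}+(1-p)e^{-x^2/2}.
\]
Buchholz proved that for each $q$ the ergodic gradient Gibbs measure with zero tilt is unique outside a countable set of values of $p$. He conjectured that the only possible exception is the percolation threshold $p_c$ of the hard edges. We show that in every dimension $d\ge2$ there is no exception if $q\le\max\{49+20\sqrt6,\,2d\}$, and that for every $q$ all exceptions satisfy $p/(1-p)\asymp q^{1/(2d)}$. In high dimensions we prove that exceptions first appear when $q$ is of order $d$, and that the conjecture is false: for an interval of values of $q$, two phases coexist at some $p>p_c$.

{\footnotesize{\bf 2020 Mathematics Subject Classification.} 82B20, 82B26, 82B43}
\end{abstract}

\section{Introduction}

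A gradient field is a random height function $\p:\Z^d\to\R$ with formal distribution
\begin{equation}\label{eq:formal}
\frac1Z\exp\Big(-\sum_{x\sim y}V(\p_x-\p_y)\Big)\prod_x\d\p_x ,
\end{equation}
where $V$ is an even potential. Such fields serve as effective models of interfaces. Their equilibrium states are the gradient Gibbs measures, which describe the increments of $\p$. For uniformly convex $V$, Funaki and Spohn \cite{FS} proved that an ergodic gradient Gibbs measure is determined by its tilt.

Biskup and Koteck\'y \cite{BK} discovered that this can fail without convexity. Their example is
\begin{equation}\label{eq:pot}
e^{-V_{p,q}(x)}=pe^{-qx^2/2}+(1-p)e^{-x^2/2},\qquad 0<p<1<q .
\end{equation}
For $d=2$ and large $q$ they found two ergodic states with zero tilt at $p/(1-p)=q^{1/4}$. On the other side, Cotar and Deuschel \cite{CD} proved uniqueness, for all tilts, when $p/(1-p)$ is a small multiple of $q^{-1/2}$. Further work on this potential and its generalisations concerns the scaling limit \cite{BS,BCS}, localisation \cite{Sel} and the effect of disorder \cite{BC}.

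The work closest to ours is that of Buchholz \cite{B}. The form \eqref{eq:pot} lets one assign to each edge a random conductance, which is either $1$ (soft) or $q$ (hard). He showed that at zero tilt these conductances form a monotone Gibbsian system. His main theorem is that, for every $q$ and $d$, uniqueness at zero tilt fails for at most countably many $p$. For $d\ge4$ he also proved uniqueness when $q$ is close to $1$, or $p$ is close to $0$ or $1$. By analogy with the random cluster model, he conjectured that uniqueness holds whenever $p$ differs from the percolation threshold $p_c$ of the hard edges.

In this paper we locate the exceptional values of $p$ and disprove the conjecture. There are two uniqueness results, valid for all $d\ge2$. The first uses Foster's identity for effective resistances and shows that there are no exceptional values in an explicit range of $q$. The second confines the exceptional values, for every $q$, to an interval of bounded length in $\log(p/(1-p))$.

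The counterexample lives in high dimensions, with $q$ of order $d$. There the model is approximated by a mean-field variational problem. A maximiser in which the hard edges are not supercritical turns out to be strictly stable. A line of first order transitions therefore cannot end while its lower phase is non-percolating, and it has to continue into the percolating region. That percolation and thermodynamic transitions separate in high dimensions is known for the Ising model \cite{ABL}. Our way of proving a transition from a mean-field approximation follows Biskup and Chayes \cite{BCh}. They use the infrared bound of \cite{FSS}, and we prove a weak substitute that applies to the weight \eqref{eq:pot}.

Section~\ref{sec:main} states the results, and Section~\ref{sec:rcm} collects what we need about the random conductance model. The uniqueness theorems are proved in Section~\ref{sec:unique}. Section~\ref{sec:high} analyses the limit $d\to\infty$, and Section~\ref{sec:coex} deduces coexistence. The infrared estimate is proved in the appendix.

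\section{Model and main results}\label{sec:main}

\paragraph{Gradient Gibbs measures.}
Let $d\ge2$, and let $E$ be the set of nearest neighbour edges of $\Z^d$, each with a fixed orientation. A gradient Gibbs measure for $V$ is a law of $\nabla\p\in\R^E$ with the following property: for every finite box, given the heights outside the box up to a common constant, the heights inside have the density prescribed by \eqref{eq:formal}. A shift invariant measure has zero tilt if $\E(\nabla_e\p)=0$ for all $e$. We write
\[
z=\frac{p}{1-p}.
\]
Let $N(q,d)$ be the set of $p\in(0,1)$ for which $V_{p,q}$ does not have exactly one shift invariant ergodic gradient Gibbs measure with zero tilt. The main theorem of \cite{B} (Theorem~2.3 there) says that $N(q,d)$ is at most countable. Statement numbers from \cite{B} refer to the arXiv version of September 2019.

\paragraph{Main results.}
Our first result removes the exceptional set in an explicit range. Note that $49+20\sqrt6>97.9$.

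\begin{theorem}\label{th:empty}
Let $d\ge2$ and $q\le\max\{49+20\sqrt6,\,2d\}$. Then $N(q,d)=\emptyset$.
\end{theorem}

The second result holds for all $q$.

\begin{theorem}\label{th:window}
Let $d\ge2$ and $q>1$. Every $p\in N(q,d)$ satisfies
\[
\frac{q^{1/(2d)}}{400d^5}<\frac p{1-p}<400d^5\,q^{1/(2d)} .
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:unique}. For the third result, let $\bmu^0_p$ and $\bmu^1_p$ be the free and wired measures of the random conductance model, recalled in Section~\ref{sec:rcm}. Let $p_c(q,d)$ be the threshold for an infinite cluster of hard edges under $\bmu^1_p$. Conjecture~5.10 of \cite{B} asserts that $\bmu_p^0=\bmu_p^1$ for all $p\ne p_c$, which would give $N(q,d)\subset\{p_c\}$.

\begin{theorem}\label{th:counter}
There are absolute constants $c_1,C_1>0$ with the following properties.
\begin{enumerate}
\item[(a)] For every $C_2>C_1$ and all sufficiently large $d$, the set $N(q,d)$ is non-empty whenever $C_1d\le q\le C_2d$.
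\item[(b)] For all sufficiently large $d$ there is an interval $I_d\subset(2d,C_1d]$ of length at least $c_1d$ such that for every $q\in I_d$ there is a $p>p_c(q,d)$ with $\bmu^0_p\ne\bmu^1_p$ and $p\in N(q,d)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:coex}.

\begin{remark}
\begin{enumerate}
\item Theorems~\ref{th:empty} and~\ref{th:window} each extend one half of \cite[Theorem~2.5]{B} to $d=2,3$, and make it quantitative. In particular they settle the question on small $q$ raised in \cite[Remark~5.7]{B}.
\item By Theorems~\ref{th:empty} and~\ref{th:counter}(a), $\inf\{q:N(q,d)\ne\emptyset\}$ lies between $2d$ and $C_1d$ for large $d$. So the range in Theorem~\ref{th:empty} has the optimal order in $d$.
\item For $d=2$ the power of $q$ in Theorem~\ref{th:window} is optimal on both sides, by \cite{BK}. At zero tilt the theorem improves the order $q^{-1/2}$ of \cite{CD} to $q^{1/(2d)}$.
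\item In Theorem~\ref{th:counter}(b) the hard edges percolate in both phases, by \eqref{eq:order} below.
\end{enumerate}
\end{remark}

\section{The random conductance model}\label{sec:rcm}

\paragraph{Known properties.}
On a finite connected graph $G$, the random conductance model is the measure
\[
\P^{G,p}(\kappa)\propto z^{|\{e:\kappa_e=q\}|}\,(\det\Delta_\kappa)^{-1/2},\qquad \kappa\in\{1,q\}^{E(G)},
\]
where $\Delta_\kappa$ is the weighted Laplacian acting on functions with mean zero. Let $R_e$ be the effective resistance between the endpoints of $e$, and write $R_e=1/(\kappa_e+C_e)$. Thus $C_e$ is the effective conductance of the rest of the network. It does not depend on $\kappa_e$ and it is increasing in $\kappa$. Given all other edges,
\begin{equation}\label{eq:odds}
\frac{\P(\kappa_e=q\mid\cdot\,)}{\P(\kappa_e=1\mid\cdot\,)}=z\Big(\frac{1+C_e}{q+C_e}\Big)^{1/2}.
\end{equation}
We write $\precsim$ for stochastic domination, and use the following results of \cite{B}.

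\begin{enumerate}
\item[(B1)] The measures $\P^{G,p}$ satisfy the FKG lattice condition. Two of them on the same edge set are stochastically ordered if their single edge odds are ordered in every configuration. Given the edges outside a connected subgraph $G'$, the law on $G'$ dominates $\P^{G',p}$. Contracting edges increases the measure. (Corollaries 4.5, 4.8, 4.12.)
\item[(B2)] The measures on boxes with free and wired boundary conditions converge to limits $\bmu^0_p\precsim\bmu^1_p$. These are increasing in $p$, invariant under the lattice symmetries, and ergodic. (Lemma 4.13.)
\item[(B3)] The resistance $R_e$ in wired boxes converges to its value in $\Z^d$, uniformly in $\kappa$. The odds \eqref{eq:odds} define a quasilocal specification on $\Z^d$, whose smallest and largest Gibbs measures are $\bmu^0_p$ and $\bmu^1_p$. (Lemmas 4.15, 4.16, Corollary 4.17.)
\item[(B4)] We have $\bmu^0_p=\bmu^1_p$ for all but countably many $p$. If $\bmu^0_p=\bmu^1_p$, then $p\notin N(q,d)$. (Theorem 5.1 and the proof of Theorem 2.3.)
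\item[(B5)] If $\kappa$ has a Gibbs law and, given $\kappa$, the field $\p$ is centred Gaussian with covariance $\Delta_\kappa^{-1}$, then the law of $\nabla\p$ is a gradient Gibbs measure for $V_{p,q}$ with zero tilt. (Proposition 4.19.)
\item[(B6)] For $d\ge3$ the Green's function $G_\kappa=\Delta_\kappa^{-1}$ satisfies $0\le G_\kappa(x,y)\le C(q,d)(1+|x-y|)^{2-d}$. (Lemma B.2.)
\end{enumerate}

Inserting a point of uniqueness between $p$ and $p'$, we get from (B2) and (B4) that
\begin{equation}\label{eq:order}
\bmu^1_p\precsim\bmu^0_{p'}\qquad\text{for }p<p'.
\end{equation}
The specification is continuous in $p$ and $\kappa$, so limits of Gibbs measures are Gibbs measures. With (B3) and \eqref{eq:order} this gives
\begin{equation}\label{eq:limits}
\lim_{p'\uparrow p}\bmu^1_{p'}=\bmu^0_p,\qquad \lim_{p'\downarrow p}\bmu^1_{p'}=\bmu^1_p .
\end{equation}
By symmetry and monotone coupling, $\bmu^0_p=\bmu^1_p$ holds as soon as the two measures give the same probability to $\{\kappa_e=q\}$.

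\paragraph{The height field.}
Let $d\ge3$ and $b\in\{0,1\}$. We extend $\bmu^b_p$ to a law of $(\kappa,\p)$ by letting $\p$, given $\kappa$, be centred Gaussian with covariance $G_\kappa$.

By (B6) and the maximum principle, the Dirichlet Green's functions of boxes converge to $G_\kappa$ uniformly in $\kappa$. In particular $G_\kappa(x,y)$ is continuous in $\kappa$. Consider the joint law of $(\kappa,\p)$ in a box, with $\p=0$ outside. Its $\kappa$-marginal is the wired measure. By (B1) and (B2), its finite dimensional distributions, seen from any point whose distance to the boundary tends to infinity, converge to those of the extended measure $\bmu^1_p$. All heights have uniformly Gaussian tails.

\begin{lemma}\label{le:lift}
Let $d\ge3$. If $\bmu^0_p\ne\bmu^1_p$, then $p\in N(q,d)$.
\end{lemma}
\begin{proof}
By (B5), both measures yield shift invariant gradient Gibbs measures with zero tilt. These are distinct, because $\E(\nabla_e\p)^2=\bmu^b_p(1/(\kappa_e+C_e))$ is strictly smaller for $b=1$ under a monotone coupling.

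To check ergodicity, let $X=\exp(i\sum_xf_x\p_x)$ with $f$ finitely supported. By (B6), the conditional covariance given $\kappa$ of $X$ and its translate by $x$ tends to $0$ uniformly as $|x|\to\infty$. Hence the spatial averages of $X$ have the same $L^2$ limit as those of $\E(X\mid\kappa)$. This limit is constant by (B2).
\end{proof}

\section{Uniqueness of the Gibbs measure}\label{sec:unique}

\paragraph{Foster's identity.}
On a finite connected graph, $\sum_e\kappa_eR_e$ equals the number of vertices minus one (Foster's theorem, see \cite{LP}). Apply this to wired boxes and use (B3) and lattice symmetry. This gives
\begin{equation}\label{eq:foster}
\bmu^b_p\Big(\frac{\kappa_e}{\kappa_e+C_e}\Big)=\frac1d,\qquad b=0,1 .
\end{equation}
For $\kappa\equiv1$ the same argument gives $R_e=1/d$. So $C_e\ge d-1$ in every configuration.

\begin{proof}[Proof of Theorem~\ref{th:empty}]
For $C>0$, let $\langle\cdot\rangle$ be the average over $x\in\{1,q\}$ with weights proportional to $(1+C)^{-1/2}$ and $z(q+C)^{-1/2}$. Put $u=u_x=x/(x+C)$ and $F(C)=\langle u\rangle$. By \eqref{eq:odds} and \eqref{eq:foster},
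\begin{equation}\label{eq:F}
\bmu^0_p(F(C_e))=\bmu^1_p(F(C_e)).
\end{equation}
We have $C\partial_Cu=-u(1-u)$ and $C\partial_C\log(x+C)^{-1/2}=-(1-u)/2$. Hence
\[
CF'(C)=\tfrac12\big(\langle u^2\rangle-\langle u\rangle^2\big)-\langle u(1-u)\rangle .
\]
Let $\pi$ be the probability of $x=q$. The variance of $u$ equals $\pi(1-\pi)(u_q-u_1)^2$, and Cauchy--Schwarz gives
\[
\langle u(1-u)\rangle\ge\pi(1-\pi)\Big(\sqrt{u_1(1-u_1)}+\sqrt{u_q(1-u_q)}\Big)^2 .
\]
Therefore $F'(C)\le0$ whenever
\[
\frac{u_q-u_1}{\sqrt{u_1(1-u_1)}+\sqrt{u_q(1-u_q)}}=\frac{\sqrt C(\sqrt q-1)}{\sqrt q+C}\le\sqrt2 .
\]
The middle expression is at most $(q^{1/4}-q^{-1/4})/2$, which is at most $\sqrt2$ if $q\le(\sqrt2+\sqrt3)^4=49+20\sqrt6$. If instead $q\le2d$ and $C\ge d-1$, it is at most $(\sqrt{2d}-1)/\sqrt{d-1}\le\sqrt2$.

As $F$ is analytic and not constant, it is strictly decreasing on $[d-1,\infty)$ in both cases. Under a monotone coupling of $\bmu^0_p$ and $\bmu^1_p$ the two values of $C_e$ are ordered, so by \eqref{eq:F} they are almost surely equal. By \eqref{eq:odds}, the two measures give the same probability to $\{\kappa_e=q\}$. Hence $\bmu^0_p=\bmu^1_p$, and (B4) applies.
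\end{proof}

\paragraph{Clusters of minority edges.}
We treat the two bounds of Theorem~\ref{th:window} together. The space $\ell^2(E)$ is the orthogonal sum of the closed span of the stars $\nabla\one_x$ and the closed span of the oriented plaquette boundaries, see \cite[Chapters 9, 10]{LP}. Let $\Hc$ be one of these two spaces, and let $(b_i)$ be the corresponding generators. Set
\[
(w,\zeta,\alpha)=
\begin{cases}
(\kappa,\ z,\ 1/d)&\text{for stars},\\
(q/\kappa,\ \sqrt q/z,\ 1-1/d)&\text{for plaquettes}.
\end{cases}
\]
In both cases $w\in\{1,q\}^E$. With $\iota:\Hc\to\ell^2(E)$ the inclusion, define $Y^w=\iota(\iota^*w\iota)^{-1}\iota^*$. Equivalently,
\begin{equation}\label{eq:Y}
(g,Y^wg)=\sup_{f\in\Hc}\big(2(g,f)-(f,wf)\big).
\end{equation}
The entries of $Y^w$ are continuous in $w$, and $w^{1/2}Y^ww^{1/2}$ is the orthogonal projection onto $w^{1/2}\Hc$. The projections for stars and for plaquettes are complementary. So $w_eY^w_{ee}$ equals $\kappa_e/(\kappa_e+C_e)$ for stars and $C_e/(\kappa_e+C_e)$ for plaquettes. In particular $Y^w_{ee}=\alpha$ for $w\equiv1$.

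In both cases \eqref{eq:odds} now says that raising $w_e$ from $1$ to $q$ multiplies the conditional probability by $\zeta(1+(q-1)Y^w_{ee})^{-1/2}$. This change replaces $Y^w$ by
\begin{equation}\label{eq:rankone}
Y^w-\psi\psi^{T},\qquad\psi=\Big(\frac{q-1}{1+(q-1)Y^w_{ee}}\Big)^{1/2}Y^w\one_e\in\Hc .
\end{equation}
Since $Y^wwY^w=Y^w$, we have $\|\psi\|^2\le(\psi,w\psi)\le1$. Iterating with Schur complements, we find that raising $w$ from $1$ to $q$ on a finite set $K$ multiplies the conditional probability by $\zeta^{|K|}D_K(w)^{-1/2}$. Here
\[
D_K(w)=\det\big(I+(q-1)Y^w_K\big)
\]
and $Y^w_K$ is the $K\times K$ submatrix.

Call two edges adjacent if they lie in the support of a common generator. Let $\bar K$ consist of $K$ and all edges adjacent to it, and put $L=4d^2$. Each generator has at most $2d$ non-zero entries, all equal to $\pm1$, and each edge lies in at most $2d$ generators. Hence $\|\sum t_ib_i\|^2\le L\sum t_i^2$. Moreover, at most $(\mathrm eL)^n$ connected sets of $n$ edges contain a given edge.

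\begin{lemma}\label{le:det}
If $w=1$ on $\bar K$, then $D_K(w)\ge q^{\alpha|K|}L^{-|K|}$, and every non-zero eigenvalue of $Y^w_K$ is at least $L^{-|K|}$.
\end{lemma}
\begin{proof}
Let $A=(b_i(e))$ be the integer matrix with rows $e\in K$ and with columns indexed by the generators that meet $K$. Linear combinations of these generators are supported in $\bar K$. Using them in \eqref{eq:Y} gives $Y^w_K\ge AA^T/L$.

For every $w$, the kernel of $Y^w_K$ consists of the vectors on $K$ that are orthogonal to $\Hc$, so it equals the kernel of $AA^T$. Let $\rho$ be the common rank. For $w\equiv1$ we have $0\le Y^w_K\le I$ and the trace is $\alpha|K|$, so $\rho\ge\alpha|K|$.

Let $x_1,\dots,x_\rho\in(0,1]$ be the non-zero eigenvalues of $AA^T/L$. The product of the numbers $Lx_j$ is, up to sign, a non-zero coefficient of the characteristic polynomial of an integer matrix. Therefore $\prod x_j\ge L^{-|K|}$, and so each $x_j\ge L^{-|K|}$. Finally,
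\[
D_K(w)\ge\prod_j(1+(q-1)x_j)\ge q^\rho\prod_jx_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
Put $\beta=\zeta q^{-\alpha/2}$. This equals $zq^{-1/(2d)}$ for stars and $q^{1/(2d)}/z$ for plaquettes. By (B4) it suffices to prove $\bmu^0_p=\bmu^1_p$ when $\beta\le1/(400d^5)$. In that case $\mathrm eL^{5/2}\beta\le1/4$. Let $\mu^-_\zeta\precsim\mu^+_\zeta$ be the two extremal Gibbs measures, viewed as laws of $w$.

\textbf{Step 1.} For a finite connected set $K$ put
\[
f_K(w)=\one\{w=1\text{ on }\bar K\}\,\zeta^{|K|}D_K(w)^{-1/2}.
\]
Lemma~\ref{le:det} gives $f_K\le(\beta L^{1/2})^{|K|}$. Under any Gibbs measure, the probability that $K$ is a cluster of $\{w=q\}$ equals the expectation of $f_K$.

We claim that $\mu^+_\zeta$ has no infinite cluster. Consider the finite volume Gibbs distributions with parameter $2\zeta$ and boundary condition $w\equiv1$. All their clusters are finite. So the cluster of a given edge has at least $n$ edges with probability at most $\sum_{j\ge n}(2\mathrm eL^{3/2}\beta)^j$. This event is local, so the bound passes to a subsequential limit. The limit is a Gibbs measure and dominates $\mu^-_{2\zeta}$, which dominates $\mu^+_\zeta$ by \eqref{eq:order}. This proves the claim. Consequently
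\begin{equation}\label{eq:Fe}
\mu^\pm_\zeta(w_e=q)=\mu^\pm_\zeta(F_e),\qquad F_e=\sum_{K\ni e}f_K .
\end{equation}
The series converges uniformly, so $F_e$ is continuous.

\textbf{Step 2.} Let $w'$ arise from $w$ by raising one edge from $1$ to $q$, and let $\psi$ be as in \eqref{eq:rankone}. If $f_K(w')\neq0$, then $w=w'=1$ on $\bar K$. The restriction $\psi_K$ is orthogonal to the kernel of $Y^{w'}_K$, because $\psi\in\Hc$. So Lemma~\ref{le:det} gives
\[
\frac{D_K(w)}{D_K(w')}=1+(q-1)\big(\psi_K,(I+(q-1)Y^{w'}_K)^{-1}\psi_K\big)\le1+L^{|K|}\|\psi_K\|^2 .
\]
Thus $f_K(w')-f_K(w)\le(\beta L^{3/2})^{|K|}\|\psi_K\|^2$ for all $K$. Summing over $K$,
\begin{equation}\label{eq:influence}
\sum_e\big(F_e(w')-F_e(w)\big)_+\le\sum_e\psi_e^2\sum_{K\ni e}|K|(\beta L^{3/2})^{|K|}\le\sum_{n\ge1}n4^{-n}<\frac12 .
\end{equation}

\textbf{Step 3.} Let $E_n$ be the edge set of the box of radius $n$. Let $w^n$ equal $w$ on $E_n$ and $1$ elsewhere. By \eqref{eq:influence}, the local function
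\[
X_n(w)=\sum_{e\in E_n}\Big(\tfrac12\one\{w_e=q\}-F_e(w^n)\Big)
\]
is increasing. By uniform continuity, replacing $w^n$ by $w$ changes it by $o(|E_n|)$. Put $\delta=\mu^+_\zeta(w_e=q)-\mu^-_\zeta(w_e=q)\ge0$. Then \eqref{eq:Fe} gives
\[
0\le\mu^+_\zeta(X_n)-\mu^-_\zeta(X_n)=|E_n|\big(\tfrac12\delta-\delta+o(1)\big).
\]
Hence $\delta=0$.
\end{proof}

\section{The model in high dimensions}\label{sec:high}

\paragraph{Rescaling.}
From now on $d$ is large, and we use parameters $a,\lambda>0$ defined by
\[
q=1+\frac{2d}a,\qquad z=\frac\lambda{2d},\qquad\eps=\frac1{q-1}=\frac a{2d}.
\]
They will always stay in a compact subset of $(0,\infty)^2$ that does not depend on $d$. Let $\omega_e=\one\{\kappa_e=q\}$. We multiply the conductances by $\eps$, so that they become $\eps+\omega_e$, and we rescale $\p$ accordingly. Write $G_\omega$ for the rescaled Green's function, $\bmu^b_{a,\lambda}$ for the law of $(\omega,\p)$, and $\lambda_c(a)$ for the percolation threshold. Stochastic domination refers to $\omega$.

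Up to a constant, the weight of an edge with increment $s$ is now
\[
k(s)=e^{-\eps s^2/2}\big(1+zW(s)\big),\qquad W(s)=e^{-s^2/2}.
\]
Under $\bmu^1_{a,\lambda}$, given $\p$, the edges are independent and $e$ is hard with odds $zW(\nabla_e\p)$. Indeed, this holds in finite volume and passes to the limit.

\begin{lemma}\label{le:compare}
\begin{enumerate}
\item[(a)] For $h\ge0$ we have $\bmu^b_{a,\lambda}\precsim\bmu^b_{ae^h,\lambda}\precsim\bmu^b_{a,\lambda e^h}$. In particular $\lambda_c(ae^h)\ge e^{-h}\lambda_c(a)$.
\item[(b)] Given all other edges, an edge is hard with odds between $z(1+2/a)^{-1/2}$ and $z$. For large $d$ we have $1\le\lambda_c(a)\le2(1+2/a)^{1/2}$.
\item[(c)] Write $\Z^d=\Z^{d'}\times\Z^{d''}$. Then $\bmu^0_{a,\lambda}$ dominates the following product measure. The layers $\Z^{d'}\times\{y\}$ carry independent copies of the $d'$-dimensional free measure with parameters $(ad'/d,\lambda d'/d)$. The edges between layers are independently hard with probability $c/d$, where $c>0$ does not depend on $d$.
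\end{enumerate}
\end{lemma}
\begin{proof}
The odds \eqref{eq:odds} equal $z(1+R)^{-1/2}$, where $R$ is the rescaled effective resistance across $e$ when $e$ is soft. Replacing $a$ by $ae^h$ multiplies $R$ by a factor in $[e^{-h},1]$. So (a) follows from (B1).

On $\Z^d$ we have $R\le1/(\eps d)=2/a$, which gives the bounds on the odds. The bounds on $\lambda_c$ follow by comparison with Bernoulli percolation. Here and below we use that the critical probabilities of bond and site percolation on $\Z^d$ are at least $1/(2d-1)$ and are asymptotic to $1/(2d)$ \cite{Kes}.

For (c), note that the parameters $(ad'/d,\lambda d'/d)$ in dimension $d'$ correspond to the same $p$ and $q$. Apply (B1) successively to the layers of a finite box and pass to the limit. Then condition on all layers and use (b) for the remaining edges.
\end{proof}

\paragraph{Limit states.}
Let $\nu^b_d(a,\lambda)$ be the law of $\p_0$ under $\bmu^b_{a,\lambda}$. It is a mixture of centred Gaussians with variance $G=G_\omega(0,0)$. Simple random walk in $d\ge3$ visits its starting point fewer than two times on average, so $G\le2/a$. Mixtures with a bounded variance form a weakly compact set on which all moments are continuous. For a probability measure $\nu$ on $\R$ put
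\[
v(\nu)=\int s^2\,\nu(\d s),\qquad t(\nu)=\int W\d\nu,\qquad m(\nu)=\iint W(s-s')\,\nu(\d s)\nu(\d s').
\]
For two Gaussian mixtures, write $\nu\trianglelefteq\nu'$ if their characteristic functions satisfy
\begin{equation}\label{eq:fourierorder}
0\le\hat\nu'(\xi)-\hat\nu(\xi)\le\tfrac12\xi^2\big(v(\nu)-v(\nu')\big)\qquad\text{for all }\xi .
\end{equation}
This holds if the variances can be coupled so that $G\ge G'$, and it is preserved under limits. The function $G_\omega(0,0)$ decreases when conductances increase. Therefore
\begin{equation}\label{eq:nuorder}
\nu^0_d(a,\lambda)\trianglelefteq\nu^1_d(a,\lambda)\trianglelefteq\nu^0_d(a',\lambda')\qquad\text{for }a\le a',\ \lambda<\lambda'.
\end{equation}

We call $\nu$ a \emph{limit state} at $(a,\lambda)$ if it is the weak limit of measures $\nu^b_d(a_d,\lambda_d)$ along a sequence with $d\to\infty$ and $(a_d,\lambda_d)\to(a,\lambda)$. Let $\Lc(a,\lambda)$ be the set of limit states. By \eqref{eq:limits} one may always take $b=1$. By a diagonal argument, the triples $(a,\lambda,\nu)$ with $\nu\in\Lc(a,\lambda)$ and $(a,\lambda)$ in a compact set form a compact set.

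The analytic input for this section is the following statement, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:average}
Fix $\xi\in\R$, and let $O_x=\cos(\xi\p_x)$ or $O_x=\sin(\xi\p_x)$. Under $\bmu^1_{a,\lambda}$, as $d\to\infty$ and locally uniformly in $(a,\lambda)$,
\[
\Cov(O_0,O_{e_1})\to0,\qquad\Var\Big(\frac1{2d}\sum_{y\sim0}O_y\Big)\to0 .
\]
\end{proposition}

\paragraph{The mean-field functional.}
Let $S$ denote differential entropy, with $S=-\infty$ for measures without a density. For $\nu$ with finite second moment define
\[
\Phi_{a,\lambda}(\nu)=S(\nu)-\frac a2v(\nu)+\frac\lambda2m(\nu).
\]

\begin{proposition}\label{prop:var}
Every $\nu\in\Lc(a,\lambda)$ maximises $\Phi_{a,\lambda}$ and satisfies
\begin{equation}\label{eq:EL}
\nu(\d s)\propto\exp\Big(-\frac{as^2}2+\lambda\,W*\nu(s)\Big)\d s .
\end{equation}
\end{proposition}
\begin{proof}
First fix $d$, and let $Z_\Lambda=\int\prod_ek(\nabla_e\p)\,\d\p_\Lambda$ with $\p=0$ outside a cube $\Lambda$. Let $\nu'$ have finite entropy and finite second moment. We use the Gibbs variational principle with the trial measure $\nu'^{\otimes\Lambda}$, together with $\log(1+x)\ge x-x^2/2$. This gives
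\[
\liminf_{\Lambda\uparrow\Z^d}\frac{\log Z_\Lambda}{|\Lambda|}\ge\Phi_{a,\lambda}(\nu')-\frac{\lambda^2}{8d}.
\]

Conversely, $\log Z_\Lambda$ equals the entropy of the finite volume measure plus $\sum_e\E\log k(\nabla_e\p)$. By subadditivity and concavity, this entropy is at most $|\Lambda|$ times the entropy of the averaged one-site marginal. That marginal converges to $\nu^1_d(a,\lambda)$ by Section~\ref{sec:rcm}. Entropy is upper semicontinuous along weakly convergent sequences whose second moments converge. Hence, with $\eta=\p_0-\p_{e_1}$ under $\bmu^1_{a,\lambda}$,
\[
\limsup_{\Lambda\uparrow\Z^d}\frac{\log Z_\Lambda}{|\Lambda|}\le S(\nu^1_d(a,\lambda))-\frac a4\E\eta^2+\frac\lambda2\E W(\eta).
\]
Now let $d\to\infty$ along a sequence that defines $\nu$. By Proposition~\ref{prop:average}, $\E\cos(\xi\eta)\to\hat\nu(\xi)^2$. So the law of $\eta$ converges to $\nu*\nu$, with uniformly Gaussian tails. The two bounds then give $\Phi_{a,\lambda}(\nu')\le\Phi_{a,\lambda}(\nu)$.

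Since $W$ is positive definite, $m(\nu')\ge2\int W*\nu\,\d\nu'-m(\nu)$, with equality at $\nu'=\nu$. So $\nu$ also maximises
\[
\nu'\mapsto S(\nu')-\frac a2v(\nu')+\lambda\int W*\nu\,\d\nu' .
\]
The unique maximiser of this functional is the right hand side of \eqref{eq:EL}.
\end{proof}

Let $\gamma$ be the standard Gaussian measure, and let $Ug(s)=\int e^{i\xi s}g(\xi)\,\gamma(\d\xi)$. For a symmetric probability measure $\nu$, view $U$ as a map from $L^2(\gamma)$ to $L^2(\nu)$. Then $UU^*$ has kernel $W(s-s')$, and $T_\nu=U^*U$ has kernel $\hat\nu(\xi-\xi')$. Define
\[
r(\lambda,\nu)=\lambda\|T_\nu\|=\lambda\|UU^*\| .
\]
The map $\nu\mapsto T_\nu$ is continuous from the weak topology to the Hilbert--Schmidt norm. For Gaussian mixtures the kernel of $T_\nu$ is positive, so $r$ is increasing with respect to $\trianglelefteq$.

The number $r$ plays two roles. It controls the stability of $\nu$, as the next lemma shows. It is also the growth rate of hard clusters, as we shall see in Proposition~\ref{prop:perc}.

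\begin{lemma}\label{le:isolated}
\begin{enumerate}
\item[(a)] If $\lambda\le1$, then $\Lc(a,\lambda)$ has only one element.
\item[(b)] Let $(a_n,\lambda_n)\to(a,\lambda)$, and let $\nu_n\ne\nu_n'$ be elements of $\Lc(a_n,\lambda_n)$ that converge to the same limit $\nu$. Then $r(\lambda,\nu)>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu\ne\nu'$ belong to $\Lc(a,\lambda)$. Put $g=\hat\nu'-\hat\nu$ and $f=Ug=W*(\nu'-\nu)$, so that $|f|\le\|g\|$, with the norm taken in $L^2(\gamma)$. By \eqref{eq:EL}, the probability measures $\nu_\tau\propto e^{\tau\lambda f}\nu$, $0\le\tau\le1$, interpolate between $\nu$ and $\nu'$. Hence
\begin{equation}\label{eq:interp}
\|g\|^2=\int f\,\d(\nu'-\nu)=\lambda\int_0^1\Var_{\nu_\tau}(f)\,\d\tau .
\end{equation}
The function $f$ vanishes at infinity and $\nu_\tau$ has full support, so $\Var_{\nu_\tau}(f)<\|g\|^2$. Thus $\lambda>1$, which proves (a).

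For (b), observe that $\Var_\nu(Ug)=(g,T^\circ_\nu g)$, where $T^\circ_\nu=T_\nu-\hat\nu\otimes\hat\nu\ge0$. By \eqref{eq:interp}, we have $\lambda_n\|T^\circ_{\tilde\nu_n}\|\ge1$ for some measure $\tilde\nu_n$ on the interpolation between $\nu_n$ and $\nu_n'$. The corresponding functions $f$ tend to $0$ uniformly, so $\tilde\nu_n\to\nu$. Therefore $\lambda\|T^\circ_\nu\|\ge1$.

It remains to see that $\|T^\circ_\nu\|<\|T_\nu\|$. Otherwise a top eigenvector of the compact operator $T^\circ_\nu$ would be a top eigenvector of $T_\nu$ orthogonal to $\hat\nu$. But $T_\nu$ has a strictly positive kernel. By the Perron--Frobenius theorem its top eigenspace is spanned by a positive function, and such a function is not orthogonal to $\hat\nu>0$.
\end{proof}

For small $a$ the limit states avoid an interval of values of $t$.

\begin{lemma}\label{le:smalla}
There is $a_0\in(0,1)$ such that the following holds for $a\le a_0$ and $\nu\in\Lc(a,\lambda)$. For every $\lambda$ we have $t(\nu)\notin[\frac1{20},\frac1{10}]$. Moreover, with $\ell=\frac12\log(1/a)$, we have $t(\nu)<\frac1{20}$ if $\lambda=1$, and $t(\nu)>\frac1{10}$ if $\lambda\ge3(\ell+2)$.
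\end{lemma}
\begin{proof}
Write $t=t(\nu)$ and $m=m(\nu)$. Let $G,G'$ be independent copies of the variance in the mixture $\nu$. Put $X=(1+G)^{-1/2}$, $X'=(1+G')^{-1/2}$ and $y=XX'$. Then $t=\E X$ and $m=\E(1+G+G')^{-1/2}\le t$. Since $1+G+G'\ge2/y-1$ and $y\le1$, we also have
\begin{equation}\label{eq:mt}
m\le\E\sqrt{\frac y{2-y}}\le\E\frac{\sqrt y+y}{\sqrt2}\le\frac{t(1+t)}{\sqrt2}.
\end{equation}

Let $\gamma_a$ be the centred Gaussian measure with variance $1/a$, and let $H$ denote relative entropy. Up to a constant, $\Phi_{a,\lambda}(\nu)$ equals $-H(\nu|\gamma_a)+\lambda m/2$. Convexity gives $\int e^{\ell W}\d\gamma_a\le1+e^\ell\int W\d\gamma_a\le2$. So the entropy inequality gives $H(\nu|\gamma_a)\ge\ell t-\log2$.

We compare the maximiser $\nu$ with two trial measures. The first is $\gamma_a$. The second is the centred Gaussian with variance $1/100$, for which $m\ge0.99$ and $H(\cdot|\gamma_a)\le\ell+2$. We obtain
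\begin{equation}\label{eq:two}
\frac\lambda2m\ge\ell t-\log2,\qquad\frac\lambda2(0.99-m)\le\ell+2 .
\end{equation}
If $t\in[\frac1{20},\frac1{10}]$, then $m\le0.78\,t$ by \eqref{eq:mt}. So \eqref{eq:two} gives
\[
\frac{\ell-14}{0.78}\le\frac\lambda2\le\frac{\ell+2}{0.91},
\]
which is false for large $\ell$. The two remaining claims follow from the first and the second inequality in \eqref{eq:two}, together with $m\le t\le1$.
\end{proof}

\paragraph{Percolation.}
We now relate $r$ to the percolation threshold.

\begin{proposition}\label{prop:perc}
Suppose that, along a sequence $d\to\infty$, we have $(a_d,\lambda_d)\to(a,\lambda)$ and $\nu^1_d(a_d,\lambda_d)\to\nu$. If $r(\lambda,\nu)>1$, then $\limsup\lambda_c(a_d)\le\lambda$ along this sequence.
\end{proposition}
\begin{proof}
Let $K_0$ be the vertex set of the hard cluster of the origin.

\textbf{Step 1.} We show that there is $\theta>0$ such that
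\begin{equation}\label{eq:local}
\liminf_d\bmu^1_{a_d,\lambda_d}(|K_0|\ge n)\ge\theta\qquad\text{for every }n .
\end{equation}
By \eqref{eq:order} and \eqref{eq:limits}, the same statement then holds with free instead of wired measures in both the hypothesis and the conclusion.

Approximate the kernel $W(s-s')$ in $L^2(\nu\otimes\nu)$ by step functions. This yields $\eta>0$ and finitely many disjoint bounded intervals $I_j$ with $\nu(I_j)>0$ such that the positive matrix
\[
M_{ij}=(1-\eta)\lambda W_{ij}\,\nu(I_j),\qquad W_{ij}=\inf_{s\in I_i,\,s'\in I_j}W(s-s'),
\]
has spectral radius greater than $1$. The multitype branching process with independent Poisson offspring of means $M_{ij}$ survives with positive probability from every initial type \cite[Chapter II]{Har}.

Say that a vertex $x$ has type $j$ if $\p_x\in I_j$. Call $x$ good if for every $j$ it has at least $2d(1-\eta)\nu(I_j)$ neighbours of type $j$, and bad otherwise. By Proposition~\ref{prop:average}, the empirical law of the heights of the neighbours of $0$ converges in probability to $\nu$. As $\nu$ has a density, $\P(0\text{ is bad})\to0$. Given $\p$, the edges are independent and each is hard with probability at most $z$. So a bad vertex is joined to $0$ by a hard path of length at most $n$ with probability at most
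\[
\sum_{j\le n}\lambda_d^j\,\P(0\text{ is bad})\to0 .
\]

Condition on $\p$ and suppose that $0$ has a type. Explore $K_0$ breadth first, using only vertices that have a type, until $n$ vertices or a bad vertex have been found. When a good vertex of type $i$ is processed, it has at least $2d(1-\eta)\nu(I_j)-n$ undiscovered neighbours of type $j$. The edges to them have not been examined, and each is hard with probability at least $zW_{ij}/(1+z)$. So the offspring numbers dominate independent binomial variables that converge to Poisson variables with means $M_{ij}$. This proves \eqref{eq:local}, where $\theta$ is $\nu(\bigcup_jI_j)$ times the smallest survival probability.

\textbf{Step 2.} Suppose that the proposition fails. Pass to a subsequence along which $\lambda_c(a_d)\ge\lambda e^{3h}$ for some $h>0$. We show that supercriticality survives the removal of a small fraction of the dimensions.

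Let $\lambda'=\lambda e^h$. The function $a'\mapsto\sup\Phi_{a',\lambda'}$ is convex, and $-v/2$ evaluated at any maximiser is a subgradient. Choose a point of differentiability $a'\in(a,ae^h)$. By Proposition~\ref{prop:var}, all elements of $\Lc(a',\lambda')$ have the same second moment.

For $\beta\in\{\frac12,\frac13,\dots\}$ let $d'=\lfloor(1-\beta)d\rfloor$. Along a further subsequence, and for all these $\beta$,
\[
\nu^0_d(a',\lambda')\to\nu',\qquad\nu^0_{d'}(a'd'/d,\lambda'd'/d)\to\nu_\beta\in\Lc\big((1-\beta)a',(1-\beta)\lambda'\big).
\]
By \eqref{eq:nuorder}, $\nu\trianglelefteq\nu'$, so $r(\lambda',\nu')>1$. Deleting the edges outside one layer increases $G_\omega(0,0)$. So Lemma~\ref{le:compare}(c) gives $\nu_\beta\trianglelefteq\nu'$.

Every limit point of $\nu_\beta$ as $\beta\to0$ lies in $\Lc(a',\lambda')$. Hence $v(\nu_\beta)\to v(\nu')$, and \eqref{eq:fourierorder} shows that $\nu_\beta\to\nu'$. We can therefore fix $\beta$ with $r((1-\beta)\lambda',\nu_\beta)>1$. By Step 1 there is $\theta>0$ such that, for every $n$ and all large $d$, the $d'$-dimensional free measure gives probability at least $\theta/2$ to $\{|K_0|\ge n\}$.

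\textbf{Step 3.} Consider the product measure of Lemma~\ref{le:compare}(c) with parameters $(a',\lambda')$, where $d''=d-d'\ge\beta d$. We explore the index set $\Z^{d''}$ of the layers. Each occupied index will carry $n$ vertices of its layer that are joined to the origin by hard paths.

Declare $0$ occupied if the cluster of the origin within its layer has at least $n$ vertices. Then repeatedly choose an untested index $y'$ adjacent to an occupied index $y$. Examine the $n$ edges that lead from the vertices carried by $y$ to the layer $y'$. If one of them is hard, take the first such edge. Declare $y'$ occupied if its endpoint lies in a cluster of at least $n$ vertices within the layer $y'$.

Each test uses fresh randomness, and the layer measure is shift invariant. So for large $d$ each test succeeds with conditional probability at least
\[
\frac\theta2\big(1-(1-c/d)^n\big)\ge\frac{\theta cn}{4d}.
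\]
Fix $n>4/(\theta c\beta)$. The success probability then exceeds $1/d''$, which for large $d$ exceeds the critical probability of site percolation on $\Z^{d''}$. By the standard comparison \cite[Lemma 1]{GM}, the occupied set is infinite with positive probability.

Thus $\lambda_c(a')\le\lambda'$ for large $d$. By Lemma~\ref{le:compare}(a), $\lambda_c(a_d)\le\lambda'a'/a_d<\lambda e^{3h}$ for large $d$. This is a contradiction.
\end{proof}

\section{Coexistence above the percolation threshold}\label{sec:coex}

Write $v^b(a,\lambda)=v(\nu^b_d(a,\lambda))$ and
\[
J(a,\lambda)=v^0(a,\lambda)-v^1(a,\lambda)\ge0 .
\]
The function $v^1$ is non-increasing in both variables. By \eqref{eq:limits} it is right continuous in $\lambda$, with left limit $v^0$. So $J$ is the size of its jump. If $J(a,\lambda)>0$, then $\bmu^0_{a,\lambda}\neq\bmu^1_{a,\lambda}$, and Lemma~\ref{le:lift} shows that the corresponding $p$ lies in $N(q,d)$.

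\begin{lemma}\label{le:jump}
Let $0<a_1<a_0$, with $a_0$ as in Lemma~\ref{le:smalla}. For all large $d$ and all $a\in[a_1,a_0]$ there is $\lambda\ge1$ with $J(a,\lambda)\ge\frac1{10}$.
\end{lemma}
\begin{proof}
Let $\lambda_1=3(\frac12\log(1/a_1)+2)$. By Lemma~\ref{le:smalla} and compactness, the following holds for large $d$, uniformly in $a$. The function $\lambda\mapsto t(\nu^1_d(a,\lambda))$ on $[1,\lambda_1]$ avoids $[\frac1{20},\frac1{10}]$, starts below this interval and ends above it. It is non-decreasing, so it has a jump of size at least $\frac1{20}$. Since $t(\nu)=\int\hat\nu\,\d\gamma$, integrating \eqref{eq:fourierorder} shows that this jump is at most $J/2$.
\end{proof}

The next lemma says that, near a non-percolating point, $v^1$ changes either very little or by a definite amount. Put $I=[a_0/2,3]$ and $B=4/a_0$, so that $v^b\le B$ for $a\in I$.

\begin{lemma}\label{le:gap}
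There are $\delta\in(0,\frac1{20}]$ and $h\in(0,\frac13]$ with $hB\le2\delta$ such that the following holds for all large $d$ and all $a\in I$.
\begin{enumerate}
\item[(a)] If $\frac12\le\lambda\le e^{-h}\lambda_c(a)$ and $\lambda\le\lambda'\le e^{2h}\lambda$, then $v^1(a,\lambda)-v^1(a,\lambda')\notin[\delta,3\delta]$.
\item[(b)] If $\frac12\le\lambda\le1$, then $J(a,\lambda)<2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{le:compare}(b) there is a constant $\lambda_2$ with $\lambda_c\le\lambda_2$ on $I$. Consider the compact set
\[
\mathcal S=\big\{(a,\lambda,\nu):\ a\in I,\ \tfrac12\le\lambda\le\lambda_2,\ \nu\in\Lc(a,\lambda),\ r(\lambda,\nu)\le1\big\}.
\]
There is $\delta\in(0,\frac1{20}]$ such that $v(\nu)-v(\nu')\notin(0,3\delta]$ whenever $(a,\lambda,\nu)\in\mathcal S$, $\nu'\in\Lc(a,\lambda)$ and $\nu\trianglelefteq\nu'$. Otherwise, by \eqref{eq:fourierorder}, we would find pairs of distinct limit states with a common limit that satisfies $r\le1$. This contradicts Lemma~\ref{le:isolated}(b).

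By compactness again, there is $h>0$ such that
\begin{equation}\label{eq:mfgap}
v(\nu)-v(\nu')\notin[\delta,3\delta]
\end{equation}
whenever $(a,\lambda,\nu)\in\mathcal S$, $\lambda\le\lambda'\le e^{2h}\lambda$, $\nu'\in\Lc(a,\lambda')$ and $\nu\trianglelefteq\nu'$. We decrease $h$ so that $h\le\frac13$ and $hB\le2\delta$.

Suppose that (a) fails for infinitely many $d$. Pass to limits $a,\lambda,\lambda',\nu,\nu'$ along a subsequence. The thresholds satisfy $\liminf\lambda_c(a_d)\ge e^h\lambda$, so Proposition~\ref{prop:perc} gives $r(\lambda,\nu)\le1$. This contradicts \eqref{eq:mfgap}. Part (b) follows in the same way from Lemma~\ref{le:isolated}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Take $C_1=1+4/a_0$. If $C_1d\le q\le C_2d$, then $a=2d/(q-1)$ lies in $[2/C_2,a_0]$. So part (a) follows from Lemma~\ref{le:jump}.

For part (b), fix a large $d$ and let
\[
A=\big\{a\in I:\ J(a,\lambda)\ge2\delta\text{ for some }\lambda\in[1,\lambda_c(a)]\big\}.
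\]
If $a\ge2$, then $q\le d+1\le 2d$, and the proof of Theorem~\ref{th:empty} gives $J(a,\cdot)=0$. Hence $A\subset[a_0/2,2)$.

\textbf{Step 1.} Let $a\in A$ and $a\le a'\le ae^h$. We claim that $J(a',\lambda')\ge2\delta$ for some $\lambda'\ge1$. Note that $a'\in I$.

Choose $\lambda\in[1,\lambda_c(a)]$ with $J(a,\lambda)\ge2\delta$. Then $v^1(a,\lambda e^{-h})-v^1(a,\lambda)\ge2\delta$. By Lemma~\ref{le:gap}(a), this difference exceeds $3\delta$.

Put $\lambda_-=\lambda e^{-2h}\ge\frac12$. Lemma~\ref{le:compare}(a) gives $\lambda_-\le e^{-h}\lambda_c(a')$ and $\bmu^1_{a',\lambda_-}\precsim\bmu^1_{a,\lambda e^{-h}}$. For fixed $\omega$, replacing $a$ by $a'$ multiplies $G_\omega(0,0)$ by a factor of at least $e^{-h}$. Therefore
\[
v^1(a',\lambda_-)-v^1(a',\lambda)\ge e^{-h}v^1(a,\lambda e^{-h})-v^1(a,\lambda)>3\delta-hB\ge\delta .
\]
Consider the non-decreasing function $\lambda'\mapsto v^1(a',\lambda_-)-v^1(a',\lambda')$ on $[\lambda_-,\lambda]$. It starts at $0$ and ends above $\delta$. By Lemma~\ref{le:gap}(a) it avoids $[\delta,3\delta]$. So it has a jump of size at least $2\delta$ at some $\lambda'\ge\frac12$. By Lemma~\ref{le:gap}(b), $\lambda'>1$. This proves the claim.

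\textbf{Step 2.} If $A$ is empty, let $I'=[a_0/2,a_0]$. Otherwise let $a_*=\sup A$ and $I'=(a_*,a_*e^{h/2}]$. In both cases $I'\subset I\setminus A$. Moreover, for every $a'\in I'$ there is $\lambda'\ge1$ with $J(a',\lambda')\ge2\delta$. In the first case this is Lemma~\ref{le:jump}. In the second case it is Step 1, applied to some $a\in A$ with $a\ge a_*e^{-h/2}$.

Since $a'\notin A$, we must have $\lambda'>\lambda_c(a')$. This is the required coexistence at a point $p>p_c$. Let $I_d$ be the image of $I'$ under $a\mapsto1+2d/a$. Its length is at least $(1-e^{-h/2})d$. It lies below $C_1d$, and it lies above $2d$ by Theorem~\ref{th:empty}.
\end{proof}

\paragraph{Open questions.}
Theorem~\ref{th:counter} shows that an exceptional value need not be the percolation threshold. We do not know whether $N(q,d)$ always has at most one element. Our argument also leaves the conjecture of \cite{B} open for $p<p_c$, and in low dimensions when $q$ lies beyond the range of Theorem~\ref{th:empty}. The case $d=2$ is of particular interest, since there $p_c$ is the self-dual point.

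\appendix
\section{Proof of Proposition~\ref{prop:average}}\label{app}

The argument uses that $\hat k>0$, which is reflection positivity in planes between sites. In place of the Gaussian domination of \cite{FSS} we estimate a commutator, somewhat in the spirit of \cite{DLS}. The resulting constant is only polynomial in $d$, but this is enough.

\begin{lemma}\label{le:IR}
Let $O_x$ be as in Proposition~\ref{prop:average}, and let $h$ be a finitely supported function on $\{x\in\Z^d:x_1=0\}$. Under $\bmu^1_{a,\lambda}$,
\[
\E\Big|\sum_xh_x(O_x-O_{x+e_1})\Big|^2\le M\sum_x|h_x|^2,\qquad M=\Big(1+\frac{\sqrt q}z\Big)e^{\xi^2}.
\]
\end{lemma}
\begin{proof}
We may assume that $h$ is real. It suffices to prove the bound in the boxes $\Lambda=\{-n+1,\dots,n\}^d$ with zero boundary values. Let $P=\Lambda\cap\{x_1=0\}$. By reflection symmetry, the heights $s$ on $P$ and $s'$ on $P+e_1$ have joint density
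\[
Z^{-1}u(s)u(s')\prod_{x\in P}k(s_x-s'_x).
\]
Here $u$ is a finite positive combination of non-degenerate centred Gaussian functions, and so is its unitary Fourier transform $\hat u$.

We work in Fourier variables $y\in\R^P$. Convolution with $\prod_xk$ becomes the operator $\Kc$ of multiplication by $\prod_x\hat k(y_x)$. With $\tau=1+\eps$, we have
\[
\hat k(y)=\sqrt{2\pi}\Big(\eps^{-1/2}e^{-y^2/(2\eps)}+z\tau^{-1/2}e^{-y^2/(2\tau)}\Big).
\]
The function $\hat k(y)e^{y^2/(2\tau)}$ varies by a factor of at most $1+\sqrt q/z$. Hence
\begin{equation}\label{eq:ratio}
\frac{\hat k(y)}{\hat k(y\pm\xi)}\le\Big(1+\frac{\sqrt q}z\Big)\exp\Big(\frac{\xi^2\pm2\xi y}{2\tau}\Big).
\end{equation}
Multiplication by $O_x$ becomes the average of the two translations of $y_x$ by $\pm\xi$, each multiplied by a phase. Define
\[
B_x=\Kc^{1/2}O_x\Kc^{-1/2},\qquad B_x^*=\Kc^{-1/2}O_x\Kc^{1/2},\qquad B=\sum_xh_xB_x,\qquad\psi=\Kc^{1/2}\hat u .
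\]
By \eqref{eq:ratio}, these operators preserve the space of continuous functions that decay faster than every exponential. This space contains $\psi$, and on it $B_x^*$ is adjoint to $B_x$. The operators $B_x$ and $B_x^*$ act only on the variable $y_x$, so they commute with those belonging to other sites.

Let $F=\sum_xh_xO_x$ and $F'=\sum_xh_xO_{x+e_1}$. Then
\[
Z=\|\psi\|^2,\qquad Z\,\E F^2=Z\,\E F'^2=(B\psi,B^*\psi),\qquad Z\,\E FF'=\|B\psi\|^2 .
\]
Using $2(B\psi,B^*\psi)\le\|B\psi\|^2+\|B^*\psi\|^2$, we obtain
\[
Z\,\E(F-F')^2\le(\psi,[B,B^*]\psi)=\sum_xh_x^2\,(\psi,[B_x,B_x^*]\psi)\le\sum_xh_x^2\,\|B_x^*\psi\|^2 .
\]
A change of variables gives
\[
\|B_x^*\psi\|^2\le\frac12\sum_\pm\int\frac{\hat k(y_x)}{\hat k(y_x\pm\xi)}\,\psi(y)^2\,\d y .
\]
The probability density $\psi^2/Z=\hat u^2\prod_x\hat k(y_x)/Z$ is a mixture of centred Gaussians whose inverse covariances are at least $I/\tau$. So the mean of $e^{\pm\xi y_x/\tau}$ under it is at most $e^{\xi^2/(2\tau)}$. With \eqref{eq:ratio} we conclude that $\|B_x^*\psi\|^2\le MZ$.
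\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
Let $\sigma$ be the spectral measure on $\mathbb T^d$ of the stationary field $O_x-\E O_x$. Its total mass is at most $1$. It has no atom at $0$, by the ergodicity shown in the proof of Lemma~\ref{le:lift}. Put $D(\vartheta)=d^{-1}\sum_j\cos\vartheta_j$. By lattice symmetry, the covariance and the variance in the proposition equal $\int D\,\d\sigma$ and $\int D^2\,\d\sigma$. It therefore suffices to show that $\sigma(|D|>\eta)\to0$ for each $\eta>0$.

Write $\vartheta^{(i)}\in\mathbb T^{d-1}$ for $\vartheta$ with the $i$-th coordinate removed, and give $\mathbb T^{d-1}$ its normalised Lebesgue measure. Lemma~\ref{le:IR} and lattice symmetry give
\begin{equation}\label{eq:marginal}
\int2(1-\cos\vartheta_i)\,g(\vartheta^{(i)})\,\sigma(\d\vartheta)\le M\int_{\mathbb T^{d-1}}g
\end{equation}
whenever $g$ is the squared modulus of a trigonometric polynomial. By uniform approximation this holds for all continuous $g\ge0$. It is thus an inequality between measures, and holds for all measurable $g\ge0$. We choose
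\[
g(\vartheta^{(i)})=\frac{\one\big\{|\sum_{j\ne i}\cos\vartheta_j|>\eta d-1\big\}}{\sum_{j\ne i}(1-\cos\vartheta_j)} .
\]
If $\vartheta\ne0$ and $|D(\vartheta)|>\eta$, then all $d$ indicators equal $1$, and so $\sum_i(1-\cos\vartheta_i)g(\vartheta^{(i)})\ge1$. Summing \eqref{eq:marginal} over $i$ gives $\sigma(|D|>\eta)\le dM\int g$.

For $d\ge6$ and $\eta d>1$, the Cauchy--Schwarz and Hoeffding inequalities give
\[
\Big(\int g\Big)^2\le2\exp\Big(-\frac{(\eta d-1)^2}{2d}\Big)\int_{\mathbb T^5}\Big(\sum_{j=1}^5(1-\cos\vartheta_j)\Big)^{-2}\d\vartheta .
\]
The last integral is finite. Since $M=O(d^{3/2})$ locally uniformly in $(a,\lambda)$, we conclude that $\sigma(|D|>\eta)\to0$.
\end{proof}

\end{document}
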